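\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\gl}{\lambda}
\newcommand{\gd}{\delta}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The vanishing discount problem for general equations]
{The vanishing discount problem for general degenerate elliptic equations on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

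\begin{abstract}
We consider the least solution $v^\gl$ of $\gl u+F(x,Du,D^2u)=f$ on a torus,
where $F$ is only assumed continuous and degenerate elliptic, and we let $\gl\to0$.
If $F$ is convex, then for every $f$ the normalized family converges uniformly to a
continuous function if and only if it is asymptotically equi-continuous.
This removes the comparison principle and the hypothesis on the Lagrangian from a
theorem of Ishii, Mitake and Tran. For arbitrary $F$ and almost every $f$,
one convergent sequence already forces the convergence of the whole family;
under the comparison principle, so does the existence of a continuous solution of the
ergodic problem. In particular, for every coercive Hamiltonian, convex or not,
the vanishing discount limit exists for almost every potential.
The exceptional null set cannot be dropped, nor replaced by a meagre set.
\end{abstract}

\maketitle
\tableofcontents

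\section{Introduction and Main Results}

The subject of this paper is the discounted equation
\begin{equation}\label{DP}\tag{DP}
\gl u+F(x,Du,D^2u)=f(x)\quad\text{in }\T^n=\R^n/\Z^n.
\end{equation}
The constant $\gl>0$ is the \emph{discount factor}, the function $f\in C(\T^n)$ is the
\emph{potential}, and $F$ is a degenerate elliptic operator.
All equations are meant in the viscosity sense \cite{CIL}.
Letting $\gl\to0$ in \eqref{DP} is the standard way, going back to \cite{LPV}, of solving the
\emph{ergodic problem}
\begin{equation}\label{EP}\tag{EP}
F(x,Du,D^2u)=f(x)+c\quad\text{in }\T^n
\end{equation}
for a function $u$ and a constant $c$.
When the solutions $v^\gl$ of \eqref{DP} are equi-continuous, compactness produces solutions of
\eqref{EP} along subsequences. Since \eqref{EP} may have many solutions, compactness does not
tell whether $v^\gl+\gl^{-1}c$ has a limit. This is the \emph{vanishing discount problem}.

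The limit was shown to exist by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} for convex
coercive Hamiltonians, and by Mitake and Tran \cite{MT} for convex degenerate viscous equations.
Ishii, Mitake and Tran \cite[Theorem 1.4]{IMT1} treated fully nonlinear equations under four hypotheses:
$F$ is a continuous Bellman operator, hence convex; its Lagrangian satisfies a condition at
infinity; a comparison principle holds on every open set and for every continuous right-hand side;
and $\{v^\gl\}$ is equi-continuous. To our knowledge, this is still the most general result for
fully nonlinear equations \eqref{DP}. Later work extends the convex theory to boundary value problems
\cite{IMT2}, noncompact domains \cite{IS}, nonlocal equations \cite{DI} and nonlinear
discount terms \cite{CFZZ,CZ,NZ}, and studies rates \cite{Ni}.
Without convexity, convergence is known for some special classes of Hamiltonians \cite{GMT},
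and Ziliotto \cite{Zi} showed that it can fail.

We improve the theorem of \cite{IMT1} in two steps. First, convexity and equi-continuity alone
imply convergence, and equi-continuity is also necessary. Second, for almost every potential, convexity can be
dropped too, and equi-continuity can be weakened to the solvability of \eqref{EP}.
Thus counterexamples such as that of \cite{Zi} can occur only for a null set of potentials.

\subsection{Assumptions}
Let $\bS^n$ be the space of real symmetric $n\times n$ matrices. Our only standing hypothesis is
\begin{equation}\label{F1}\tag{F1}
F\in C(\T^n\times\R^n\times\bS^n),\quad\text{and}\quad
F(x,p,X+Y)\le F(x,p,X)\ \text{ whenever }Y\ge0.
\end{equation}
In one of the main theorems we also require that
\begin{equation}\label{F2}\tag{F2}
(p,X)\mapsto F(x,p,X)\ \text{ is convex for each }x\in\T^n.
\end{equation}
Subsolutions are taken bounded and upper semicontinuous, and supersolutions bounded and lower
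semicontinuous. None of the main theorems assumes the following comparison principle,
but their statements simplify when it holds.
\begin{equation}\label{CP}\tag{CP}
\left\{\text{\begin{minipage}{0.8\textwidth}
For all $\gl>0$ and $f\in C(\T^n)$, each subsolution of \eqref{DP} lies below each
supersolution of \eqref{DP} on $\T^n$.
\end{minipage}}\right.
\end{equation}

We next say what ``almost every potential'' means.

\begin{definition}\label{null}
A \emph{random potential} is a series $f_0+\sum_{k\ge1}\xi_ke_k$ that converges almost surely in
$C(\T^n)$, where $f_0\in C(\T^n)$, the functions $e_k$ span a dense subspace of $C(\T^n)$, and the
$\xi_k$ are independent real random variables with absolutely continuous laws.
A set $N\subset C(\T^n)$ is \emph{null} if each random potential lies outside $N$ almost surely.
\end{definition}

This is a form of the usual notion of a null set in a separable Banach space; see
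\cite[Chapter 6]{BL}. One may take for $\{e_k\}$ the trigonometric system and let $\xi_k$ be uniform on
$[-\ep_k,\ep_k]$, with $\ep_k$ decaying as fast as one likes. Hence any given potential is moved off a null set,
with probability one, by an arbitrarily small real analytic perturbation.

\subsection{Main results}
We start with the basic objects. Propositions \ref{basic1} and \ref{basic2} are proved in the Appendix.

\begin{prop}\label{basic1}
Assume \eqref{F1}. For $\gl>0$ and $f\in C(\T^n)$, equation \eqref{DP} has a least supersolution,
denoted by $R_\gl f$. Its upper semicontinuous envelope is a subsolution, every $C^2$ subsolution lies
below it, and $\gl\|R_\gl f\|\le\|F(\cdot,0,0)-f\|$. For $g\in C(\T^n)$ and $t\in\R$,
\begin{equation}\label{mono}
f\le g+t\quad\Longrightarrow\quad R_\gl f\le R_\gl g+\gl^{-1}t.
\end{equation}
Under \eqref{CP}, $R_\gl f$ is continuous and is the only solution of \eqref{DP}.
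\end{prop}

We call $R_\gl f$ the \emph{least solution} of \eqref{DP}, and define the \emph{critical value} by
\[
c(f):=\limsup_{\gl\to0}\Big(-\gl\min_{\T^n}R_\gl f\Big).
\]
By \eqref{mono}, the functional $c$ is nonincreasing, and
\begin{equation}\label{lip}
\begin{aligned}
R_\gl(f+t)&=R_\gl f+\gl^{-1}t, &\qquad \|R_\gl f-R_\gl g\|&\le\gl^{-1}\|f-g\|,\\
c(f+t)&=c(f)-t, & |c(f)-c(g)|&\le\|f-g\|.
\end{aligned}
\end{equation}

\begin{definition}
A function $w\in C(\T^n)$ is a \emph{stable subsolution} of \eqref{EP} if
$w\le R_\gl(f+c+\gl w)$ for all $\gl>0$. It is a \emph{stable solution} if
$w=R_\gl(f+c+\gl w)$ for all $\gl>0$.
\end{definition}

By Proposition \ref{basic1}, stable solutions are solutions, and $C^2$ solutions are stable.
\emph{Under \eqref{CP}, all continuous solutions and subsolutions of \eqref{EP} are stable},
so the adjective can then be ignored.

Given $f$, we write $v^\gl=R_\gl f$ and consider four properties.
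\begin{align}
&v^\gl+\gl^{-1}c(f)\text{ converges uniformly to a continuous function as }\gl\to0.
\label{C}\tag{C}\\[3pt]
&\lim_{r\to0}\,\limsup_{\gl\to0}\,\sup_{|x-y|\le r}|v^\gl(x)-v^\gl(y)|=0.
\label{EC}\tag{EC}\\[3pt]
&\text{For some }\gl_j\to0,\ v^{\gl_j}-\min v^{\gl_j}\text{ has a continuous uniform limit.}
\label{S}\tag{S}\\[3pt]
&\text{Problem \eqref{EP} has a stable solution for some constant }c.
\label{E}\tag{E}
\end{align}

\begin{prop}\label{basic2}
Assume \eqref{F1} and let $f\in C(\T^n)$.
\begin{itemize}
\item[(i)] If $w$ is a stable solution of \eqref{EP}, then $c=c(f)$ and
$\|v^\gl+\gl^{-1}c\|\le2\|w\|$ for all $\gl>0$.
\item[(ii)] If $\gd_j\to0$, $m_j\in\R$, and $v^{\gd_j}-m_j$ converges uniformly to $w\in C(\T^n)$,
then $w$ is a stable solution of \eqref{EP}.
\item[(iii)] Under \eqref{EC}, every sequence $\gd_j\to0$ has a subsequence along which
$v^{\gd_j}-\min v^{\gd_j}$ converges uniformly to a continuous function.
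\end{itemize}
Consequently, \eqref{C} $\Rightarrow$ \eqref{EC} $\Rightarrow$ \eqref{S} $\Rightarrow$ \eqref{E}.
\end{prop}

From now on, the constant in \eqref{EP} is $c(f)$. Our theorems reverse these implications.
Let $\cM_f$ be the set of Borel probability measures $\mu$ on $\T^n$ such that
\[
\int_{\T^n}\big(F(x,D\phi,D^2\phi)-f\big)\,d\mu\ge c(f)\quad\text{for all }\phi\in C^2(\T^n).
\]
For convex $F$, these play the role of projected Mather measures.

\begin{thm}\label{thmA}
Assume \eqref{F1} and \eqref{F2}. For every $f\in C(\T^n)$, properties \eqref{C} and \eqref{EC} are
equivalent. When they hold, the limit is a stable solution of \eqref{EP}, and it is the largest stable
subsolution $w$ of \eqref{EP} that satisfies
\[
\int_{\T^n}w\,d\mu\le0\quad\text{for all }\mu\in\cM_f.
\]
\end{thm}

The case $f=0$ contains \cite[Theorem 1.4]{IMT1}, whose hypotheses imply \eqref{F1}, \eqref{F2},
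\eqref{CP} and \eqref{EC}. The description of the limit extends those of \cite{DFIZ,MT}.
No rate is possible in this generality, by the examples of \cite{Ni}.

The principal result of the paper needs no convexity.

\begin{thm}\label{thmB}
Assume only \eqref{F1}. There is a null set $N\subset C(\T^n)$ such that the following statements hold for
every $f\in C(\T^n)\setminus N$.
\begin{itemize}
\item[(i)] Properties \eqref{C}, \eqref{EC}, \eqref{S} and \eqref{E} are all equivalent.
\item[(ii)] There is a probability measure $\mu_f$ on $\T^n$ such that, for each $h\in C(\T^n)$,
\[
c(f-th)=c(f)+t\int_{\T^n}h\,d\mu_f+o(t)\quad\text{as }t\to0.
\]
\item[(iii)] If \eqref{E} holds, the stable solution of \eqref{EP} is unique up to additive constants,
and the limit in \eqref{C} is the stable solution $u$ with $\int_{\T^n}u\,d\mu_f=0$.
\end{itemize}
\end{thm}

Under \eqref{CP}, part (i) says that \emph{for almost every $f$, the family $v^\gl+\gl^{-1}c(f)$ converges uniformly
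if and only if the ergodic problem has a continuous solution}. It follows that convergence holds for almost every
potential for every coercive Hamiltonian; see Section \ref{ex1}.

The closest precedents that we know for Theorem \ref{thmB} concern uniqueness rather than convergence.
Ma\~n\'e \cite{Man} proved generic uniqueness of the Mather measure for convex Lagrangians.
In finite dimensions, generic uniqueness in the ergodic problem of zero-sum games is due to
Akian, Gaubert and Hochart \cite{AGH} and to Hochart \cite{Ho}.

It is natural to ask whether Theorem \ref{thmB}\,(i) holds for a residual set of potentials, and whether it holds for
all potentials when $F$ is convex. Both answers are negative.

\begin{thm}\label{thmC}
\emph{(i)} There is a Lipschitz, coercive, quasiconvex function $H:\R\to\R$ with the following property.
For $n=1$, $F=H(p)$, and all $f$ in a residual subset of the open unit ball of $C(\T^1)$,
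\eqref{CP} and \eqref{EC} hold, but $v^\gl(x)+\gl^{-1}c(f)$ has no limit at any $x\in\T^1$.

\emph{(ii)} There is a first-order operator on $\T^2$ satisfying \eqref{F1}, \eqref{F2} and \eqref{CP}
such that, for $f=0$, \eqref{S} holds and \eqref{C} fails.
\end{thm}

Hence, in Theorem \ref{thmA}, convexity cannot be relaxed to quasiconvexity, and \eqref{EC} cannot be relaxed to \eqref{S}.

\subsection*{Outline of the paper}
Section \ref{sec2} deals with convex operators and proves Theorem \ref{thmA}.
Section \ref{sec3} proves Theorem \ref{thmB}.
Section \ref{sec4} applies the two theorems to three classes of equations and constructs the examples of
Theorem \ref{thmC}. The Appendix contains the proofs of Propositions \ref{basic1} and \ref{basic2}.

\subsection*{Notation}
The supremum norm on $\T^n$ is $\|\cdot\|$, and integrals without a domain are over the torus.
We abbreviate $F(x,Du,D^2u)$ to $F[u]$, and set $t^\pm=\max\{\pm t,0\}$.

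\section{Convex operators}\label{sec2}

Throughout this section, \eqref{F1} and \eqref{F2} are in force.

\subsection{Smooth subsolutions}
We replace the comparison principle by the fact that Perron's method can be carried out within the class
\[
\cS_\gl(f):=\{\phi\in C^2(\T^n):\ \gl\phi+F[\phi]\le f\ \text{ in }\T^n\}.
\]
Formulas of the following type are known in optimal control \cite{FV}. The regularized maximum used in the proof is a
classical device from complex analysis \cite{Ri}.

\begin{lem}\label{smooth}
Let $\gl>0$ and $f\in C(\T^n)$. Then $R_\gl f=\sup\{\phi:\phi\in\cS_\gl(f)\}$.
Moreover, if $\zeta\in C(\T^n)$ and $\zeta<R_\gl f$ on $\T^n$, then $\zeta<\phi$ on $\T^n$ for some
$\phi\in\cS_\gl(f)$.
\end{lem}

\begin{proof}
The class $\cS_\gl(f)$ contains a constant. Let $v$ be its pointwise supremum. Then $v$ is bounded and lower
semicontinuous, and $v\le R_\gl f$ by Proposition \ref{basic1}.

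For $\ep>0$, choose a convex $\rho\in C^2(\R)$ with $\rho(t)=t^+$ for $|t|\ge\ep$.
Then $0\le\rho'\le1$, $\rho(t)\ge t^+$ and $\rho(0)\le\ep$. For $C^2$ functions $\phi,\psi$, put
\[
z=\phi\vee_\ep\psi:=\phi+\rho(\psi-\phi)-\ep.
\]
We have $z\ge\max\{\phi,\psi\}-\ep$, and $z=\phi-\ep$ wherever $\psi\le\phi-\ep$.
With $\theta=\rho'(\psi-\phi)$, the inequalities $\rho(t)-t\rho'(t)\le\rho(0)\le\ep$ and $\rho''\ge0$ give
\[
z\le(1-\theta)\phi+\theta\psi,\quad Dz=(1-\theta)D\phi+\theta D\psi,\quad
D^2z\ge(1-\theta)D^2\phi+\theta D^2\psi.
\]
By \eqref{F1} and \eqref{F2}, $z$ is a subsolution of \eqref{DP} in any open set where $\phi$ and $\psi$ both are.

Let $K\subset\T^n$ be compact, and let $\zeta\in C(K)$ satisfy $\zeta<v$ on $K$. By compactness, the maximum of finitely many
members of $\cS_\gl(f)$ exceeds $\zeta$ on $K$. Applying $\vee_\ep$ repeatedly, with $\ep$ small, we find that
\begin{equation}\label{above}
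\phi>\zeta\ \text{ on }K\quad\text{for some }\phi\in\cS_\gl(f).
\end{equation}

It remains to prove that $v$ is a supersolution, since this yields $v\ge R_\gl f$.
Suppose that it is not. Then there are a point $y$ and a $C^2$ function $\psi$ such that $v-\psi$ has a strict local
minimum $0$ at $y$ and $\gl\psi(y)+F[\psi](y)<f(y)$. Choose a small closed ball $B$ centered at $y$, and then
$\ep>0$, so that $\psi+2\ep$ is a subsolution in $B$ and $v>\psi+3\ep$ on $\partial B$.
By \eqref{above}, some $\phi\in\cS_\gl(f)$ exceeds $\psi+3\ep$ on $\partial B$.
The function $\phi\vee_\ep(\psi+2\ep)$ equals $\phi-\ep$ near $\partial B$. Extended by $\phi-\ep$ outside $B$, it
belongs to $\cS_\gl(f)$. Its value at $y$ is at least $\psi(y)+\ep>v(y)$, contrary to the definition of $v$.
\end{proof}

\subsection{The critical value and Mather measures}

\begin{lem}\label{concave}
Let $f,g,h\in C(\T^n)$, $\gl>0$ and $\theta\in[0,1]$. Then $\cM_f\ne\emptyset$, and
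\begin{gather}
R_\gl\big((1-\theta)f+\theta g\big)\ge(1-\theta)R_\gl f+\theta R_\gl g,\label{conc}\\
c(f)=\inf_{\phi\in C^2(\T^n)}\max_{\T^n}\,(F[\phi]-f),\label{infmax}\\
\lim_{\gd\to0+}\frac{c(f-\gd h)-c(f)}{\gd}=\max_{\mu\in\cM_f}\int h\,d\mu.\label{deriv}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{F2}, $(1-\theta)\cS_\gl(f)+\theta\cS_\gl(g)\subset\cS_\gl((1-\theta)f+\theta g)$.
So \eqref{conc} follows from Lemma \ref{smooth}.

Let $\bar c$ be the right-hand side of \eqref{infmax}. If $\phi\in C^2(\T^n)$ and $a=\max(F[\phi]-f)$, then
$\phi-\max\phi-\gl^{-1}a\in\cS_\gl(f)$. Hence $-\gl\min R_\gl f\le a+2\gl\|\phi\|$, and $c(f)\le\bar c$.
Conversely, for each $\ep>0$, Lemma \ref{smooth} provides $\phi\in\cS_\gl(f)$ with $\phi>\min R_\gl f-\ep$.
Then $\bar c\le\max(-\gl\phi)\le-\gl\min R_\gl f+\gl\ep$, and $\bar c\le c(f)$ follows.

By \eqref{infmax} and \eqref{lip}, the function $h\mapsto c(f-h)$ is convex and continuous on $C(\T^n)$.
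Its one-sided directional derivative at $0$ is therefore the maximum over its subdifferential at $0$, which is nonempty.
We check that this subdifferential is $\cM_f$. If $\mu\in\cM_f$, then
\[
\max(F[\phi]-f+h)\ge c(f)+\int h\,d\mu\quad\text{for all }\phi\in C^2(\T^n),
\]
so $\mu$ is a subgradient. Conversely, a subgradient is a probability measure $\mu$, because $c$ is nonincreasing and
$c(f-t)=c(f)+t$ for $t\in\R$. Testing it with $h=f-F[\phi]$ gives
\[
c(f)+\int(f-F[\phi])\,d\mu\le c(F[\phi])\le0,
\]
so $\mu\in\cM_f$.
\end{proof}

\subsection{Convergence}
Let $\cE_f$ be the set of stable subsolutions $w$ of \eqref{EP} with $\int w\,d\mu\le0$ for all $\mu\in\cM_f$.
The key lower bound comes from a convex combination whose weight is proportional to $\gl$.

\begin{lem}\label{lower}
If $c(f)=0$ and $w\in\cE_f$, then $\liminf_{\gl\to0}\min_{\T^n}(v^\gl-w)\ge0$.
\end{lem}

\begin{proof}
Let $\ep>0$. By \eqref{deriv}, there is $\gd>0$ with $c(f-\gd w)<\gd\ep$. By \eqref{infmax}, there is
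$\psi\in C^2(\T^n)$ with $F[\psi]\le f-\gd w+\gd\ep$. For $0<\gl<\gd$, set
\[
\theta=\gl/\gd,\qquad g_0=f+\gl w,\qquad g_1=f-\gd w+\gd\ep+\gl\psi.
\]
We have $R_\gl g_0\ge w$ because $w$ is stable, and $R_\gl g_1\ge\psi$ because $\psi\in\cS_\gl(g_1)$. Also
\[
(1-\theta)g_0+\theta g_1=f+\gl\big(\ep+\theta(\psi-w)\big).
\]
Hence \eqref{mono} and \eqref{conc} give
\[
v^\gl+\ep+\theta\|\psi-w\|\ge R_\gl\big((1-\theta)g_0+\theta g_1\big)\ge w+\theta(\psi-w).
\]
Thus $v^\gl\ge w-\ep-2\gl\gd^{-1}\|\psi-w\|$. Let $\gl\to0$ and then $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thmA}}]
Only the consequences of \eqref{EC} require proof. Replacing $f$ by $f+c(f)$ changes neither $\cM_f$ nor $\cE_f$,
so we may suppose that $c(f)=0$. By Proposition \ref{basic2}, the family $\{v^\gl\}$ is bounded, and every sequence
$\gd_j\to0$ has a subsequence along which $v^{\gd_j}$ converges uniformly to a stable solution $u$ of \eqref{EP}.

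Fix such a subsequence, and put $\ep_j=\|v^{\gd_j}-u\|+1/j$. By Lemma \ref{smooth}, there is
$\phi_j\in\cS_{\gd_j}(f)$ with $\phi_j>u-\ep_j$. For $\mu\in\cM_f$,
\[
\gd_j\int(u-\ep_j)\,d\mu\le\gd_j\int\phi_j\,d\mu\le\int(f-F[\phi_j])\,d\mu\le0.
\]
Therefore $\int u\,d\mu\le0$, and $u\in\cE_f$. By Lemma \ref{lower}, $u\ge w$ for every $w\in\cE_f$.
So $u$ is the largest element of $\cE_f$. In particular, it does not depend on the subsequence, which proves \eqref{C}.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec3}

In this section we assume \eqref{F1} only. The idea is as follows. Let $w$ solve \eqref{EP}, and suppose that the
ergodic problem with potential $f-\gl w$ has a solution $w_\gl$ close to $w$. Then
\[
\gl w_\gl+F[w_\gl]=f+c(f-\gl w)+\gl(w_\gl-w),
\]
so $w_\gl$ is close to $v^\gl$ up to an explicit constant. Such a $w_\gl$ need not exist. However, for almost every $f$
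it does exist after the potential is changed by $o(\gl)$, and this error is harmless.

We need Rademacher's theorem in infinite dimensions \cite{Ar}, \cite[Chapter 6]{BL}. We recall the proof for the
null sets of Definition \ref{null}. A function $\Phi:C(\T^n)\to\R$ is \emph{G\^ateaux differentiable} at $g$ if
$\lim_{t\to0}(\Phi(g+th)-\Phi(g))/t$ exists for all $h$ and is a bounded linear functional of $h$.

\begin{lem}\label{rad}
A Lipschitz function $\Phi:C(\T^n)\to\R$ is G\^ateaux differentiable outside a null set.
\end{lem}

\begin{proof}
Fix a random potential $f=f_0+\sum\xi_ke_k$. Let $D_m$ be the set of $g\in C(\T^n)$ such that
$\R^m\ni t\mapsto\Phi(g+\sum_{k\le m}t_ke_k)$ is differentiable at $t=0$. This is a Borel set, since $\Phi$ is continuous
and differentiability can be tested with rational parameters. Conditionally on $(\xi_k)_{k>m}$, the vector
$(\xi_1,\dots,\xi_m)$ has a density. By Rademacher's theorem in $\R^m$, $f\in D_m$ almost surely.

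Let $g\in\bigcap_mD_m$. The maps $h\mapsto(\Phi(g+th)-\Phi(g))/t$ are equi-Lipschitz. As $t\to0$, they converge to a linear
function on the span of $\{e_k\}$, which is dense. Hence they converge on all of $C(\T^n)$ to a bounded linear functional.
\end{proof}

Since $C(\T^n)$ is separable, its topology has a countable base $\{B_k\}_{k\in\N}$ of open balls. Define
\[
A_k:=\{g\in C(\T^n):\ F[u]=g+c(g)\text{ has a stable solution in }B_k\}.
\]
This set is nonempty, as it contains $F[\phi]$ for every $\phi\in B_k\cap C^2(\T^n)$.
Let $d_k=\dist(\cdot,A_k)$, and put
\[
N_0:=\bigcup_{k\in\N}\{g\in\overline{A_k}:\ d_k\text{ is not G\^ateaux differentiable at }g\}.
\]
Differentiability of $d_k$ serves as a substitute for the Lebesgue density theorem, a device familiar from the theory of
directionally porous sets \cite{PZ}.

\begin{prop}\label{key}
The set $N_0$ is both null and meagre. If $f\notin N_0$ and $w$ is a stable solution of \eqref{EP}, then
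\begin{equation}\label{keyeq}
\lim_{\gl\to0}\big\|v^\gl+\gl^{-1}c(f-\gl w)-w\big\|=0.
\end{equation}
\end{prop}

\begin{proof}
Each $d_k$ is Lipschitz, so $N_0$ is null by Lemma \ref{rad}. Since $d_k$ vanishes on $\overline{A_k}$, the set $N_0$
lies in the union of the boundaries of the closed sets $\overline{A_k}$, and these are nowhere dense.

Let $\ep>0$, and choose $k$ so that $w\in B_k$ and $B_k$ has diameter at most $\ep$. Then $f\in A_k$. The function $d_k$ is
G\^ateaux differentiable at $f$ and attains its minimum $0$ there, so $d_k(f-\gl w)=o(\gl)$. Choose $g_\gl\in A_k$ with
\[
r_\gl:=\gl^{-1}\|g_\gl-(f-\gl w)\|\to0\quad\text{as }\gl\to0,
\]
and let $w_\gl\in B_k$ be a stable solution of $F[u]=g_\gl+c(g_\gl)$. We have
\[
w_\gl=R_\gl\big(g_\gl+c(g_\gl)+\gl w_\gl\big),\qquad
v^\gl+\gl^{-1}c(f-\gl w)=R_\gl\big(f+c(f-\gl w)\big).
\]
The two arguments of $R_\gl$ differ in norm by at most
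\[
\|g_\gl-f+\gl w\|+|c(g_\gl)-c(f-\gl w)|+\gl\|w_\gl-w\|\le\gl(2r_\gl+\ep).
\]
Using \eqref{lip} and $\|w_\gl-w\|\le\ep$, we obtain
\[
\big\|v^\gl+\gl^{-1}c(f-\gl w)-w\big\|\le2r_\gl+2\ep.
\]
Let $\gl\to0$ and then $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thmB}}]
Let $N$ be the union of $N_0$ and the set where $c$ is not G\^ateaux differentiable. It is null by \eqref{lip},
Lemma \ref{rad} and Proposition \ref{key}. Fix $f\notin N$. The linear functional
\[
h\mapsto\lim_{t\to0}\frac{c(f-th)-c(f)}{t}
\]
is positive and equals $1$ at $h=1$. It is therefore integration against a probability measure $\mu_f$, which proves (ii).

Assume \eqref{E}, and let $w$ be any stable solution of \eqref{EP}. By (ii),
\[
\gl^{-1}c(f-\gl w)=\gl^{-1}c(f)+\int w\,d\mu_f+o(1).
\]
Inserting this in \eqref{keyeq}, we get
\[
v^\gl+\gl^{-1}c(f)\to w-\int w\,d\mu_f\quad\text{uniformly on }\T^n.
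\]
Thus \eqref{E} implies \eqref{C}, and (i) follows from Proposition \ref{basic2}.
The left-hand side does not depend on $w$, so (iii) follows as well.
\end{proof}

Proposition \ref{key} also says what remains true in the sense of Baire category.
For $f$ outside the meagre set $N_0$, property \eqref{E} implies that the stable solution is unique up to constants and that
$v^\gl-\min v^\gl$ converges uniformly. For convex $F$ this gives \eqref{C}, by Theorem \ref{thmA}.
For general $F$, only the additive constant can fail to converge, and Section \ref{ex4} shows that it may do so.

\section{Examples}\label{sec4}

\subsection{Coercive first-order Hamiltonians}\label{ex1}
Let $F=H(x,p)$, where $H$ is continuous and $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
It is classical that \eqref{CP} holds and that $\{v^\gl\}$ is equi-Lipschitz for each $f$; see \cite{LPV,BCD}.
By Theorem \ref{thmB}, for almost every $f$ the equation $H(x,Du)=f+c(f)$ has exactly one continuous solution up to constants, and
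$v^\gl+\gl^{-1}c(f)$ converges uniformly. No other property of $H$ is needed.

\subsection{Uniformly elliptic Isaacs equations with continuous coefficients}
Let
\[
F(x,p,X)=\min_\beta\max_\alpha\big(-\tr a(x,\alpha,\beta)X-b(x,\alpha,\beta)\cdot p-L(x,\alpha,\beta)\big),
\]
where $\alpha,\beta$ range over compact metric spaces, $a,b,L$ are continuous, and $a$ is positive definite.
We verify \eqref{EC} without a comparison principle for $F$.

Mollify the coefficients in $x$ to obtain $a_k,b_k,L_k$ within uniform distance $\ep_k\to0$ of $a,b,L$, and set
\[
F_k=\ep_k+\min_\beta\max_{\alpha,\ |A|\le\ep_k,\ |q|\le\ep_k}\big(-\tr(a_k+A)X-(b_k+q)\cdot p-L_k\big),
\]
with $A\in\bS^n$ and $q\in\R^n$. Then $F_k\ge F$, and $F_k\to F$ locally uniformly. For large $k$, the operator $F_k$ is uniformly
elliptic with coefficients Lipschitz in $x$, so it satisfies \eqref{CP} by \cite[Theorem 3.3, Example 3.6]{CIL}.
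Its discounted solution $v_k^\gl$ lies below $v^\gl$, since $v^\gl$ is a supersolution for $F_k$.

The functions $\gl v_k^\gl$ are bounded uniformly in $k$ and $\gl$. Apply the Krylov--Safonov Harnack and H\"older estimates
\cite{Tr} to $v_k^\gl-\min v_k^\gl$ on a fixed ball containing a period cell. They bound this function in a H\"older norm,
uniformly in $k$ and $\gl$. Along a subsequence, $v_k^\gl$ thus converges to a continuous solution of \eqref{DP} lying below
$v^\gl$, and hence equal to $v^\gl$. This proves \eqref{EC}. Consequently \eqref{C} holds for almost every $f$, and for
every $f$ if $F$ is convex.

\subsection{Convex equations with superquadratic growth}
Assume \eqref{F1}, \eqref{F2} and, for some $m>2$ and $\Lambda>0$,
\[
F(x,p,X)\ge\Lambda^{-1}|p|^m-\Lambda(|X|+1).
\]
An example is $-\tr a(x)X+|p|^m$, where $a\ge0$ is merely continuous.
In \cite[Section 4.4]{IMT1}, a structure condition on the $x$-dependence is imposed in order to have comparison.
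We show that \eqref{C} holds for every $f$ without it.

Let $\gl\le1$ and $M=\|F(\cdot,0,0)-f\|$. By Lemma \ref{smooth} and the operation $\vee_\ep$, $v^\gl$ is the supremum of those
$\phi\in\cS_\gl(f)$ for which $\gl\phi\ge-M-1$. Such $\phi$ satisfy $F[\phi]\le M':=\|f\|+M+1$.
Following \cite{CLP}, put $\gamma=(m-2)/(m-1)$, so that $m(\gamma-1)=\gamma-2$.
Fix $y$, and suppose that $\phi(x)-\phi(y)-K|x-y|^\gamma$ has a positive maximum over $\R^n$ at $x$.
By periodicity, $0<|x-y|\le\sqrt n$. By ellipticity,
\[
\big(\Lambda^{-1}(\gamma K)^m-C\Lambda K\big)|x-y|^{\gamma-2}\le M'+\Lambda,
\]
where $C$ depends only on $n$. This is impossible for a large $K$ independent of $\phi$, $y$ and $\gl$.
Hence $\{v^\gl\}_{\gl\le1}$ is equi-H\"older continuous, and Theorem \ref{thmA} applies.

\subsection{Divergence for a residual set of potentials}\label{ex4}

\begin{proof}[Proof of Theorem {\rm\ref{thmC}\,(i)}]
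Take a Borel set $Z\subset\R$ such that $Z$ and its complement both meet every interval in positive measure. Define
\[
\Psi(y)=\int_0^y(1+\mathbf 1_Z)\,ds,\qquad H(p)=\max\{\Psi^{-1}(p),\,-p-6\}.
\]
The difference quotients of $\Psi$ lie in $[1,2]$. By Lebesgue's differentiation theorem, both $\{\Psi'=1\}$ and $\{\Psi'=2\}$ are dense.
The function $H$ is Lipschitz, coercive and quasiconvex, and $H(\Psi(y))=y$ for $|y|\le2$.
Conditions \eqref{CP} and \eqref{EC} hold by Section \ref{ex1}. Let $B$ be the open unit ball of $C(\T^1)$.

\emph{Step 1: reduction to the mean value.}
Let $f\in B$. The time-one map of the ODE $v'=\Psi(f-\gl v)$ sends $[-\|f\|/\gl,\|f\|/\gl]$ into itself.
So the ODE has a periodic solution with $|f-\gl v|\le2$, and this solution is $v^\gl$.
There is a unique constant $c$ with $\int\Psi(f+c)\,dx=0$, and $|c|\le\|f\|$.
Put $G=f+c$, and let $w_f$ be the primitive of $\Psi(G)$ with mean zero.
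Then $w_f$ solves \eqref{EP}, so $c=c(f)$. Also $\|w_f\|\le4$, and $w_f\equiv0$ exactly when $f$ is constant.

The function $V^\gl=v^\gl+\gl^{-1}c$ satisfies $(V^\gl)'=\Psi(G-\gl V^\gl)$, and $\|V^\gl\|\le8$ by Proposition \ref{basic2}\,(i).
Hence $\|(V^\gl-w_f)'\|\le16\gl$, and
\begin{equation}\label{mean}
\|V^\gl-w_f-m_\gl(f)\|\le16\gl,\qquad\text{where }m_\gl(f):=\int V^\gl\,dx.
\end{equation}
Let $\eta(f)=\frac14\int w_f^+\,dx=\frac14\int w_f^-\,dx$. Since $m_\gl$ and $\eta$ are continuous on $B$, the sets
\[
O_j^\pm=\{f\in B:\ \pm m_\gl(f)>\eta(f)\text{ for some }\gl\in(0,1/j)\},\qquad j\in\N,
\]
are open. If $f$ belongs to all of them, then $f$ is not constant, since $V^\gl\equiv0$ for constant $f$. So $\eta(f)>0$,
and by \eqref{mean}, $V^\gl(x)$ has no limit at any $x$. It remains to show that each $O_j^\pm$ is dense in $B$.

\emph{Step 2: prescribing the slope of $\Psi$.}
Fix a nonconstant $f_0\in B$ and one of the two signs. Set $G_0=f_0+c(f_0)$ and
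$\sigma=1+\mathbf 1_{\{\pm w_{f_0}<0\}}$. Since $w_{f_0}$ has mean zero and $\int\sigma\,dx\le2$,
\begin{equation}\label{bias}
\mp\frac{\int\sigma w_{f_0}\,dx}{\int\sigma\,dx}\ge2\eta(f_0)>0.
\end{equation}
Let $0<\ep<1-\|f_0\|$. We construct $f$ with $\|f-f_0\|\le\ep$ such that $G=f+c(f)$ satisfies
\begin{equation}\label{slope}
\Psi'(G(x))=\sigma(x)\quad\text{outside a set of measure at most }\ep.
\end{equation}
Choose $\chi\in C(\T^1)$ with $0\le\chi\le1$, $\chi\not\equiv0$ and $|\supp\chi|\le\ep/2$, and let $\kappa>0$.
There are finitely many disjoint compact sets $K_i$, of total measure at least $1-\ep/2$, on each of which $\sigma$ is constant and
$G_0$ oscillates by at most $\kappa/2$. Pick $y_i\in\R$ with $\Psi'(y_i)=\sigma$ and $|y_i-G_0|\le\kappa$ on $K_i$.
By Tietze's theorem, there is $\widetilde G\in C(\T^1)$ with $\widetilde G=y_i$ on $K_i$ and $\|\widetilde G-G_0\|\le\kappa$.

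The continuous function $t\mapsto\int\Psi(\widetilde G+t\chi)\,dx$ has slope at least $\int\chi\,dx$, and has absolute value at most $2\kappa$
at $t=0$. It therefore vanishes at some $t$ with $|t|\le2\kappa/\int\chi\,dx$. Put $G=\widetilde G+t\chi$ and $f=G-c(f_0)$.
For small $\kappa$ we have $\|f-f_0\|\le\ep$, so $f\in B$ and $c(f)=c(f_0)$. Moreover, $\Psi'(G)=\sigma$ on
$\bigcup_iK_i\setminus\supp\chi$. This proves \eqref{slope}.

\emph{Step 3: density.}
For this $f$, the function $q_\gl=\gl^{-1}(\Psi(G)-\Psi(G-\gl V^\gl))$ has mean zero, by periodicity of $w_f$ and $V^\gl$.
We have $|q_\gl-\sigma V^\gl|\le|V^\gl|\le8$ everywhere, and $q_\gl-\sigma V^\gl\to0$ wherever $\Psi'(G)=\sigma$.
Thus $\limsup_{\gl\to0}|\int\sigma V^\gl\,dx|\le8\ep$. With \eqref{mean}, this gives
\[
\limsup_{\gl\to0}\left|m_\gl(f)+\frac{\int\sigma w_f\,dx}{\int\sigma\,dx}\right|\le8\ep.
\]
As $\ep\to0$, we have $w_f\to w_{f_0}$ uniformly and $\eta(f)\to\eta(f_0)$. By \eqref{bias}, $f\in O_j^\pm$ for all $j$ once $\ep$ is small.
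Nonconstant functions are dense in $B$, so the proof is complete.
\end{proof}

\subsection{A convex equation for which one convergent sequence is not enough}

\begin{proof}[Proof of Theorem {\rm\ref{thmC}\,(ii)}]
Write points of $\T^2$ as $(x,y)$, and let $|\cdot|$ be the distance to $\Z$. With $y_j=4^{-j^2}$ for $j\ge1$, define
\begin{gather*}
b_1(x,y)=\big(|y|+(\tfrac18-|x|)^+\big)\cos^2\pi x,\qquad b_2(x,y)=-\sin^2\pi x,\\
h(x)=\sin^22\pi x,\qquad r(y)=\max_{j\ge1}\big(y_j-2\big||y|-y_j\big|\big)^+,\\
F(x,y,p)=\max\big\{-b_1\,(p_1+h'),\ -b_2\,(p_1+h')-r\big\}.
\end{gather*}
This is a Bellman operator with Lipschitz data, so \eqref{F1}, \eqref{F2} and \eqref{CP} hold, and $v^\gl$ is a value function
\cite[Chapter III]{BCD}. Take $f=0$. Since $F[-h]=0$, we have $c(0)=0$. The function $V^\gl=v^\gl+h$ is given by
\[
V^\gl(x,y)=\inf_\alpha\int_0^\infty e^{-\gl t}\big(\gl h(X_t)+r(y)\mathbf 1_{\{\alpha_t=2\}}\big)\,dt.
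\]
Here $\alpha:[0,\infty)\to\{1,2\}$ is measurable, $\dot X_t=b_{\alpha_t}(X_t,y)$ and $X_0=x$.

Under either constant control, $X$ is monotone and travels a distance at most $1$, because both vector fields have zeros.
Since $|y|h\le4b_1$ and $h\le4|b_2|$, it follows that
\[
0\le V^\gl(x,y)\le\min\{4\gl/|y|,\ 4\gl+r(y)/\gl\}.
\]
Let $\gl_j=\sqrt{y_jy_{j+1}}$. We use the first bound if $|y|\ge y_j/2$. Otherwise $r(y)\le y_{j+1}$, and we use the second. This gives
\[
\|V^{\gl_j}\|\le8\sqrt{y_{j+1}/y_j}+4\gl_j\to0.
\]
So $v^{\gl_j}\to-h$ uniformly, and \eqref{S} holds.

Now take $\gl=y=y_j$, so that $r(y)=\gl$. Let $x=0$ and $T=1/(4\gl)$, and consider any control.
We have $X_t\ge0$, and $\dot X_t\le\gl$ while $X_t\in[\frac18,\frac38]$. Hence $X_t\in[0,\frac38]$ for $t\le T$.
On this interval, $b_1+h\ge\kappa$ for a constant $\kappa>0$ independent of $j$, while $b_2+h\ge-1$.
Let $T_2$ be the time in $[0,T]$ during which $\alpha_t=2$. Integrating $\dot X_t+h(X_t)$ over $[0,T]$, we get
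\[
\kappa T-(1+\kappa)T_2\le1+\int_0^Th(X_t)\,dt.
\]
The cost of the control is at least $e^{-1/4}\gl\,(T_2+\int_0^Th(X_t)\,dt)$. Therefore
\[
V^{y_j}(0,y_j)\ge e^{-1/4}\,\frac{\kappa/4-y_j}{1+\kappa}.
\]
Thus $V^{y_j}$ does not tend to $0$ uniformly, and \eqref{C} fails.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition {\rm\ref{basic1}}]
Let $\phi$ be a $C^2$ subsolution and $u$ a supersolution. At a minimum point of $u-\phi$ we have
$\gl u+F[\phi]\ge f\ge\gl\phi+F[\phi]$, so $u\ge\phi$ on $\T^n$.
With $M=\|F(\cdot,0,0)-f\|$, the constant $-M/\gl$ is a subsolution and $M/\gl$ is a supersolution.
Hence the infimum $v$ of all supersolutions satisfies $|v|\le M/\gl$.

We now use the two lemmas of Perron's method, with signs reversed. By \cite[Lemma 4.2]{CIL}, the lower semicontinuous envelope of $v$ is a
supersolution. It therefore equals $v$, and $v$ is the least supersolution. If the upper envelope $v^*$ were not a subsolution,
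\cite[Lemma 4.4]{CIL} would give a supersolution smaller than $v$ somewhere, which is impossible.

If $f\le g+t$, then $R_\gl g+\gl^{-1}t$ is a supersolution of \eqref{DP}, which proves \eqref{mono}.
Under \eqref{CP} we have $v^*\le v$, so $v$ is continuous, and it is the only solution.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{basic2}}]
(i) By \eqref{lip},
\[
\|v^\gl+\gl^{-1}c-w\|=\|R_\gl(f+c)-R_\gl(f+c+\gl w)\|\le\|w\|.
\]
This gives the bound, and shows that $-\gl v^\gl\to c$ uniformly. Hence $c=c(f)$.

(ii) The numbers $\gd_jm_j$ are bounded, so we may suppose that $-\gd_jm_j$ tends to some $c\in\R$. Put
\[
g_j=f-\gd_jm_j,\qquad v_j=R_{\gd_j}g_j=v^{\gd_j}-m_j,\qquad\ep_j=\|v_j-w\|.
\]
Fix $\gl>0$. For $j$ so large that $\gd_j<\gl$, define
\[
W_j^\pm=R_\gl\big(g_j+(\gl-\gd_j)(w\pm\ep_j)\big).
\]
We claim that $W_j^-\le v_j\le W_j^+$. The first inequality holds because $v_j\ge w-\ep_j$, which makes $v_j$ a supersolution of the
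equation defining $W_j^-$.

For the second, let $z=\min\{v_j,W_j^+\}$, and let $z-\psi$ have a local minimum at $x$, where $\psi$ is $C^2$.
If $z(x)=v_j(x)$, then $v_j-\psi$ has a local minimum at $x$, and $\gd_jz+F[\psi]\ge g_j$ there.
Otherwise $z(x)=W_j^+(x)<w(x)+\ep_j$, and $W_j^+-\psi$ has a local minimum at $x$. In that case, at $x$,
\[
\gd_jz+F[\psi]\ge g_j+(\gl-\gd_j)(w+\ep_j-W_j^+)\ge g_j.
\]
So $z$ is a supersolution of $\gd_ju+F[u]=g_j$. Hence $z\ge v_j$, which proves the claim.

By \eqref{lip}, both $W_j^+$ and $W_j^-$ converge uniformly to $R_\gl(f+c+\gl w)$. This function therefore equals $w$.

(iii) Since $\T^n$ is compact and connected, \eqref{EC} bounds $v^\gl-\min v^\gl$ for small $\gl$.
Choose a subsequence along which these functions converge on a countable dense set. As in the proof of the Arzel\`a--Ascoli theorem,
\eqref{EC} shows that this subsequence is uniformly Cauchy and that its limit is continuous.

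Finally, \eqref{C} clearly implies \eqref{EC}, and the other two implications are (iii) and (ii).
\end{proof}

\end{document}
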